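\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal C}\newcommand{\cR}{\mathcal R}\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}\newcommand{\be}{\mathbf e}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\supp}{supp}

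\title[Large deviations for the fully nonlinear NLS equation]{Large deviations principle for the fully nonlinear defocusing cubic NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp exponential rate for the probability of a rogue wave in the defocusing cubic Schr\"odinger equation on the circle, with Gaussian data and no smallness assumption on the nonlinearity. The rate is exactly the Gaussian one, uniformly over all times bounded away from zero. For the defocusing sign, this settles the fully nonlinear problem posed by Garrido, Grande, Kurianski and Staffilani. We also identify the most likely initial data, which differ from those of the weakly nonlinear theory, and we show that the Gaussian rate fails at the critical strength of the nonlinearity. The main step is to control the amplitude of a semiclassical solution at a prescribed time, long after wave breaking.
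\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

We study the equation
\begin{equation}\label{NLS}
i\partial_tu+\partial_x^2u=\eps^\alpha|u|^2u,\qquad u(0,x)=u_0(x)=\sum_{k\in\Z}c_k\eta_ke^{ikx},\qquad x\in\T=\R/2\pi\Z .
\end{equation}
The $\eta_k$ are independent standard complex Gaussians, and
\begin{equation}\label{coeff}
c_k=c_0e^{-b|k|}\quad\text{or}\quad c_k=c_0e^{-bk^2},\qquad c_0,b>0 .
\end{equation}
A rogue wave is an exceptionally large value of $\sup_x|u(t,x)|$. Dematteis, Grafke, Onorato and Vanden-Eijnden \cite{DGV,DGOV} proposed to describe such events by a Large Deviations Principle (LDP). Garrido, Grande, Kurianski and Staffilani \cite{GGKS} proved that
\begin{equation}\label{LDP}
\lim_{\eps\to0^+}\eps\log\P\Big(\sup_{x\in\T}|u(t,x)|>z_0\eps^{-1/2}\Big)=-\frac{z_0^2}{\sum_kc_k^2}
\end{equation}
for $t\sim\eps^{-\beta}$, if $\beta<\alpha-1$ or $\beta=\alpha-1>0$. The threshold $t\sim\eps^{1-\alpha}$ is the time that the nonlinearity needs to act on a wave of height $\eps^{-1/2}$. They presented their theorem as a first step, and asked what happens in the critical case $(\alpha,\beta)=(1,0)$ and in the supercritical cases, above all for the fully nonlinear equation $\alpha=0$.

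The theory has since grown in several directions. Liang and Wang \cite{LW} and Fan and Ye \cite{FY} allowed slowly decaying $c_k$. Berti, Grande, Maspero and Staffilani \cite{BGMS} treated gravity water waves, and Berforini D'Aquino and Grande \cite{BG} reached all polynomial time scales for KdV. Departures from the Gaussian rate were found by Grande \cite{Gr} for the beating NLS equation, and by Xu and Li \cite{XL} for the focusing equation with quasi-periodic data. All these results are weakly nonlinear: the effective coupling tends to zero even at the height of the rogue wave.

For $\alpha<1$ that coupling is $\eps^{\alpha-1}\to\infty$, and the problem becomes semiclassical. A large smooth wave breaks after a time of order $\eps^{(1-\alpha)/2}$ and develops rapid oscillations. Weak limits on that time scale were studied by Jin, Levermore and McLaughlin \cite{JLM}. A fixed time $t>0$ lies far beyond it, and a supremum is not determined by weak limits. In experiments and simulations, defocusing propagation makes large amplitudes less frequent than for a Gaussian field \cite{RWOS}. It is therefore not clear beforehand which rate to expect.

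\subsection{Statement of results}

\begin{thm}[Large Deviations Principle]\label{main}
Let $\alpha<1$ and $z_0,t_0>0$. The solution of \eqref{NLS}--\eqref{coeff} satisfies
\[
\lim_{\eps\to0^+}\ \sup_{|t|\ge t_0}\Big|\,\eps\log\P\Big(\sup_{x\in\T}|u(t,x)|>z_0\eps^{-1/2}\Big)+\frac{z_0^2}{\sum_kc_k^2}\Big|=0 .
\]
In particular, for the equation $i\partial_tu+\partial_x^2u=|u|^2u$ and every $t\neq0$,
\[
\lim_{z\to\infty}\frac1{z^2}\log\P\Big(\sup_{x\in\T}|u(t,x)|>z\Big)=-\frac1{\sum_kc_k^2}.
\]
\end{thm}

\begin{rk}
This covers all pairs $(\alpha,\beta)$ with $\alpha<1$ and $\beta\ge0$, and all longer times. The sign of the nonlinearity is the one in the theorems of \cite{GGKS}. Unlike there, it is essential here. The heavier tails seen in \cite{DGV,DGOV} concern focusing models, about which we make no claim.
\end{rk}

Let $\cH$ be the Cameron--Martin space of $u_0$, with $\|\varphi\|_\cH^2=\sum_k|\widehat\varphi_k|^2/c_k^2$. The cheapest profile of height one is
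\[
\varphi_*(x)=\frac{\sum_kc_k^2e^{ikx}}{\sum_kc_k^2},\qquad \|\varphi_*\|_\cH^2=\frac1{\sum_kc_k^2}.
\]
The deterministic content of Theorem \ref{main} is that a large wave never exceeds its initial height to leading order, and that it can be made to regain this height at any prescribed time.

\begin{thm}\label{det}
Let $u$ solve $i\partial_tu+\partial_x^2u=|u|^2u$ with smooth data $u(0)=h\varphi$, and let $h\to\infty$.
\begin{enumerate}
\item[(i)] There is $c>0$ such that $\sup_{t\in\R}\|u(t)\|_{L^\infty}\le h\,(\|\varphi\|_{L^\infty}+O(h^{-c}))$, uniformly for $\varphi$ in bounded subsets of $C^2(\T)$.
\item[(ii)] For any times $t_h\ge t_0>0$, one can choose $\varphi=\varphi_h\to\varphi_*$ in $\cH$ so that $h^{-1}\|u(t_h)\|_{L^\infty}\to1$.
\end{enumerate}
\end{thm}

We next describe the data that produce a rogue wave. Let $\mathcal O=\{e^{i\phi_0}\varphi_*(\cdot-x_0):\phi_0,x_0\in\T\}$.

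\begin{thm}[Most likely initial data]\label{MLE}
Let $\alpha<1$, $z_0,t_0,\delta>0$ and $h=z_0\eps^{-1/2}$. There is $c>0$ such that, for all small $\eps$ and all $|t|\ge t_0$,
\[
\P\Big(\dist_{C^2}(u_0/h,\mathcal O)\ge\delta\ \Big|\ \sup_{x\in\T}|u(t,x)|>h\Big)\le e^{-c/\eps}.
\]
\end{thm}

\begin{rk}
The minimizers in \cite{GGKS} have phases $\phi_0-kx_0+k^2t$, which dispersion aligns at time $t$. Here the term $k^2t$ is absent. A strongly nonlinear rogue wave at time $t$ descends from a wave of the same height at time zero.
\end{rk}

The Gaussian rate thus holds at fixed times both for $\alpha>1$ and for $\alpha<1$. It does not hold in between.

\begin{prop}\label{crit}
Let $\alpha=1$. For each sufficiently small $t>0$ and all sufficiently small $z_0>0$, the upper limit of the expression on the left of \eqref{LDP} is strictly less than $-z_0^2/\sum_kc_k^2$.
\end{prop}

\subsection{Ideas of the proof}

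After rescaling, the solution $q(y,s)$ lives on a circle of length $L\to\infty$. The initial datum varies slowly, and the time is $s\gtrsim L^2$.

\subsubsection{The upper bound}
By a classical trace formula, $|q|$ is at most half the total length of the gaps of the Lax operator; see also \cite{BT}. For slowly varying data, the gaps outside $[-\|\varphi\|_\infty,\|\varphi\|_\infty]$ are negligible.

\subsubsection{The lower bound}
For $\varphi$ near $\varphi_*$, the spectrum in $(-1,1)$ consists of about $L$ exponentially thin bands. In the picture of El \cite{El}, these form a gas of dark solitons on a background of height one. We need a place from which the solitons are absent at time $s$. The phase synchronization of \cite{GGKS,BGMS,BG} is not available: about $L$ phases matter, while the data have only $O(\log L)$ Fourier modes of polynomial size. We proceed in three steps.

First, changing the modulus and local wave number of the data by $O(1/s)$ acts on the solution at time $s$ like an isospectral flow run for unit time. The error is $O(L^{2-c}/s)$. The flow is labelled by a function $f$ on the spectrum, and functions with small support can be prescribed approximately using finitely many Fourier modes.

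Second, we randomize those modes slightly. The local law of the solution then becomes almost invariant under these flows. Invariance and the thinness of the bands force the limiting local spectral matrix to be singular, hence of rank one, in $(-1,1)$. This step is in the spirit of Kotani theory \cite{Ko}.

Third, any spectral mass of rank one provides a flow that increases $|q|$ by a definite amount. Near the essential supremum of $|q|$ this contradicts invariance, unless that supremum is one.

\subsection{Outline}
Section \ref{s2} recalls finite-gap theory and proves the upper bound. Section \ref{s3} describes the spectrum for data near $\varphi_*$. Section \ref{s4} studies how the solution depends on the data. Section \ref{s5} proves the lower bound. Section \ref{s6} proves Theorem \ref{MLE} and Proposition \ref{crit}.

\subsection{Notation}
We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. The constants $C,c>0$ never depend on $L$, $y$, $s$ or the number of open gaps, and $L$ is always large. We set $\jb\la=1+|\la|$ and $\sigma_3=\operatorname{diag}(1,-1)$. Values on $\R$ of functions on the upper half-plane $\C_+$ are limits from above. A Herglotz function is an analytic map $m:\C_+\to\C_+$. By the Schwarz lemma,
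\begin{equation}\label{harnack}
|m(z)|\lesssim \frac{r}{\Im z}\,|m(x+ir)|\qquad\text{if }x\in\R,\ z\in\C_+,\ |z-x|\le r.
\end{equation}

\section{Large Deviations Principle: the upper bound}\label{s2}

Write $u_0=h\varphi$ and set
\begin{equation}\label{scaling}
A=h\eps^{\alpha/2}/\sqrt2,\qquad L=2\pi A,\qquad y=Ax,\qquad s=A^2t,\qquad u=h\,q(y,s).
\end{equation}
Then $q$ is $L$-periodic and
\begin{equation}\label{q}
i\partial_sq+\partial_y^2q=2|q|^2q,\qquad q(y,0)=\varphi(y/A).
\end{equation}
If $h\asymp\eps^{-1/2}$ and $\alpha<1$, then $L\to\infty$ like a power of $1/\eps$. We identify $\varphi$ with the potential $\varphi(\cdot/A)$.

\subsection{Finite-gap solutions}

The Lax operator of \eqref{q} is
\[
D=J\partial_y+Q,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}\Re q&\Im q\\ \Im q&-\Re q\end{pmatrix}.
\]
Let $\Delta$ be the trace of its monodromy matrix. The spectrum $E=\{\la\in\R:|\Delta(\la)|\le2\}$ is conserved. We call \emph{edges} the periodic and antiperiodic eigenvalues, counted with multiplicity. They divide $\R$ into alternating bands and gaps, and some gaps may be closed. When $q$ is perturbed, the edges and the zeros of $\Delta$ move by at most the sup norm of the perturbation. So for bounded $q$ a unit interval contains $O(L)$ of them.

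Suppose that only finitely many gaps $G_j=(e_j^-,e_j^+)$, $1\le j\le N$, are open, numbered from left to right. Put $\Pi(z)=\prod_j(z-e_j^-)(z-e_j^+)$. We use the following classical facts \cite{BBEIM,GH,GK}. The Abel map is written with harmonic measures, as in \cite{SY,FLLZ}.

\medskip\noindent\textbf{(F1) Abelian integrals.} There are functions
\begin{equation}\label{theta}
\Theta(z)=z+\frac1\pi\int\frac{\gamma(\mu)\,d\mu}{\mu-z},\qquad \Theta_2(z)=2z^2+\frac1\pi\int\frac{U(\mu)\,d\mu}{\mu-z}
\end{equation}
whose imaginary parts $\gamma$ and $U$ vanish on $E$, and whose real parts are constant on each gap. Their derivatives are $N_1/\sqrt\Pi$ and $N_2/\sqrt\Pi$, with real polynomials $N_1,N_2$ of degrees $N,N+1$. We have $\Delta=2\cos L\Theta$. Thus $\Re\Theta\in\frac\pi L\Z$ on the gaps, and the measure $\rho=\pi^{-1}\Theta'\,d\la$ on $E$ gives mass $1/L$ to each band.

The function $\gamma$, extended evenly in $\Im z$, is the Lyapunov exponent. It is harmonic off $E$, it increases with $|\Im z|$, and $\gamma\ge|\Im z|$. On $G_j$,
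\begin{equation}\label{height}
\sqrt{(\la-e_j^-)(e_j^+-\la)}\le\gamma(\la)\le\|q\|_\infty .
\end{equation}
The maximum $h_j\ge|G_j|/2$ of $\gamma$ on $G_j$ is attained at the unique zero $\la_j$ of $N_1$ in $G_j$.

\medskip\noindent\textbf{(F2) The Weyl matrix.} Fix a point $(y,s)$. For $z\in\C_+$, the solutions of $D\psi=z\psi$ that decay at $\pm\infty$ are proportional at this point to $(1,\pm m_\pm(z))^T$. The functions $m_\pm$ are Herglotz. Set
\[
M=\frac{-1}{m_++m_-}\begin{pmatrix}1&\frac12(m_+-m_-)\\ \frac12(m_+-m_-)&-m_+m_-\end{pmatrix},\qquad \det M=-\frac14 .
\]
This matrix is real on the gaps. On $E$ we have $m_-=-\overline{m_+}$ and $M=i\pi\Sigma'$ with $\Sigma'$ real and positive definite. Let $\Sigma=\mathbf 1_E\Sigma'd\la$ and $\sigma=\tr\Sigma$. Then $\Im M(z)=\int\Im z\,|\la-z|^{-2}d\Sigma(\la)$. The average of $\tr M$ over $y$ is $i\Theta'$, so the average of $\sigma$ is $\rho$.

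There are points $\mu_j\in\overline{G_j}$, the Dirichlet eigenvalues, such that
\begin{equation}\label{product}
M_{11}(z)=\frac i2\,\frac{\prod_j(z-\mu_j)}{\sqrt{\Pi(z)}}=\frac i2\exp\int_{\R\setminus E}\frac{\varsigma(\la)\,d\la}{\la-z},\qquad\varsigma=\pm\tfrac12 .
\end{equation}
Multiplying $q$ by a constant phase conjugates $Q$ and $M$ by a rotation. We call this a change of \emph{frame}. In all but finitely many frames no $\mu_j$ is an edge. At infinity $M=\frac i2(\mathrm{Id}+Q/z+O(z^{-2}))$. Comparing with \eqref{product} in every frame gives
\begin{equation}\label{trace}
|q(y,s)|\le\frac12\sum_j|G_j| .
\end{equation}

\medskip\noindent\textbf{(F3) Angles.} If $\mu_j\in G_j$, it is a pole of exactly one of $m_\pm$, and we let $\iota_j=\pm1$ be the corresponding sign. If $\mu_j$ is an edge, either sign may be used. Let $g$ and $\omega$ be the Green function and harmonic measure of $\C\setminus E$, and put
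\[
\mathfrak m=\sum_j\iota_j\big(\delta_{\mu_j}-\omega(\mu_j,\cdot)\big),\qquad F(z)=-\int\log(z-\mu)\,d\mathfrak m(\mu).
\]
Then $\Re F=\sum_j\iota_j\,g(\cdot,\mu_j)$. Define
\[
\psi_\pm=M_{11}^{1/2}e^{\mp F/2}(1,\pm m_\pm)^T,\qquad\Psi=(\psi_+,\psi_-).
\]
We have $\det\Psi=1$ and $MJ\psi_\pm=\pm\frac12\psi_\pm$, and $\Psi$ tends to a fixed matrix $\Psi_\infty$ at infinity. It continues analytically across $\R\setminus\{e_j^\pm\}$, and
\begin{equation}\label{real}
\Psi\in SL_2(\R)\,\Psi_\infty\ \text{ on }E,\qquad \Psi\in SL_2(\R)\,e^{i\theta_j\sigma_3/2}\ \text{ on }G_j ,
\end{equation}
where
\begin{equation}\label{abel}
\theta_j=\pi\sum_k\iota_k\Big(\mathbf 1_{k>j}-\omega\big(\mu_k,E\cap[e_j^+,\infty)\big)\Big)\pmod{2\pi}.
\end{equation}
By Jacobi inversion, each $\theta\in(\R/2\pi\Z)^N$ comes from exactly one potential isospectral to $q$. The matrix $\Psi$ depends analytically on $\theta$ and the $e_j^\pm$. Near an endpoint $e$ it is $(z-e)^{-1/4}$ times an analytic function of $\sqrt{z-e}$ and these parameters. Formula \eqref{abel} is continuous when a gap shrinks to a point, and so are $M$ and $F$ as functions of $(E,\theta)$. The flow \eqref{q} is linear in the angles:
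\begin{equation}\label{linear}
\theta_j(y,s)=\theta_j(0,0)-2\Re(y\Theta+s\Theta_2)\big|_{G_j}.
\end{equation}

\medskip\noindent\textbf{(F4) Truncation.} The Birkhoff map is a real-analytic diffeomorphism from $H^4$ onto a weighted $\ell^2$ space. It has one complex coordinate for each gap, which vanishes exactly when that gap is closed \cite{GK}. Setting the distant coordinates to zero defines real-analytic \emph{truncations} with finite-gap values. They converge to the identity, together with their first derivatives, along any compact finite-dimensional family of smooth potentials.

The reflection $q\mapsto\overline{q(-\cdot)}$ preserves the spectrum and reverses the angles, so it acts on each Birkhoff coordinate separately; see also \cite{GKsym}. Hence it commutes with truncation.

\medskip
We always fix $L$ and $s$ first and truncate afterwards. The errors in the data and in the solution at time $s$ are then as small as we wish.

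\subsection{Upper bound}

\begin{lem}\label{adiabatic}
Let $\varphi$ be bounded in $C^2$. There is $\delta_0\in(0,1/4)$ such that the following holds for $L^{-\delta_0}\le\ell\le1$. If $\la\in\R$ and $|\la|\ge\|\varphi\|_\infty+\ell$, then
\[
\gamma(\la)\lesssim\ell^{-C}L^{-2}\jb\la^{-2}.
\]
The sum of $h_j+|G_j|$ over the gaps that meet $\{|\la|\ge\|\varphi\|_\infty+2\ell\}$ is $O(\ell^{-C}L^{-1})$, and is at most $\ell$.
\end{lem}

\begin{proof}
For a real solution of $D\psi=\la\psi$, the function $w=\psi_1+i\psi_2$ solves $w'=-i\la w+iq\bar w$. Let
\[
k=\sgn\la\,\sqrt{\la^2-|q|^2},\qquad r_0=\frac{\bar q}{\la+k},\qquad r_1=\frac{r_0'}{2ik},\qquad r=r_0+r_1.
\]
Then $1-|r|\gtrsim\ell$ and $r'=2i\la r-i\bar q-iqr^2+r_2$, where $r_2=r_1'+iqr_1^2=O(\ell^{-C}L^{-2}\jb\la^{-2})$. For $\tilde w=w-\bar r\bar w$ we compute
\[
\tilde w'=-i(\la-\bar q\bar r)\tilde w-\bar r_2\bar w,\qquad (1-|r|^2)'=2\Im(qr)(1-|r|^2)+O(r_2).
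\]
So $|\tilde w|^2/(1-|r|^2)$ has logarithmic derivative $O(r_2/\ell)$. This bounds $\gamma$.

By \eqref{height}, the gaps in the second claim lie entirely in the region covered by the first. We sum using $|G_j|\le2h_j$ and the fact that a unit interval meets $O(L)$ gaps.
\end{proof}

Take $\ell=L^{-\delta_0}$. By \eqref{trace} and truncation,
\begin{equation}\label{maxprinciple}
\sup_{y,s}|q(y,s)|\le\|\varphi\|_\infty+3L^{-\delta_0}.
\end{equation}
This proves Theorem \ref{det}(i).

We now use the LDP for Gaussian measures \cite[Section 3.4]{DS}. Closed balls of $\cH$ are compact in $C^2(\T)$, and every closed set $\mathcal F\subset C^2(\T)$ satisfies
\begin{equation}\label{schilder}
\limsup_{h\to\infty}h^{-2}\log\P(u_0/h\in\mathcal F)\le-\inf_{\varphi\in\mathcal F}\|\varphi\|_\cH^2 .
\end{equation}
Let $h=z_0\eps^{-1/2}$, and fix $\delta$ small and $C_0$ large. By \eqref{maxprinciple}, for small $\eps$ the event $\sup_{t,x}|u|>h$ implies that $u_0/h$ belongs to
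\begin{equation}\label{Fdelta}
\mathcal F_\delta=\{\|\varphi\|_\infty\ge1-\delta\}\cup\{\|\varphi\|_{C^2}\ge C_0\}.
\end{equation}
The Cauchy--Schwarz inequality gives $\|\varphi\|_{C^2}\lesssim\|\varphi\|_\cH$ and $\|\varphi\|_\infty^2\le\|\varphi\|_\cH^2\sum_kc_k^2$. Letting $\delta\to0$ in \eqref{schilder} proves the upper bound in Theorem \ref{main}.

\section{The spectrum near the optimal profile}\label{s3}

The function $\varphi_*$ is a multiple of a Poisson kernel or of a heat kernel. In both cases it is a positive analytic function of $\cos x$ with positive derivative. For the heat kernel this follows from the Jacobi triple product. Thus $-\varphi_*'\asymp\sin x$ on $[0,\pi]$. We set
\[
a_0=\varphi_*(\pi)>0,\qquad I=\{\la\in\R:a_0<|\la|<1\}.
\]

We call $\varphi$ \emph{admissible} if it is finite-gap and $\|\varphi-\varphi_*\|_{C^3}<L^{-1/2}$. It is \emph{symmetric} if $\varphi(-x)=\overline{\varphi(x)}$. It is \emph{nearly symmetric} if it lies within $L^{-2}$, in sup norm, of a symmetric admissible potential.

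Write an admissible potential as $\varphi=ae^{iS}$. After rotating $\psi$ by the angle $S/2$, the equation $D\psi=\la\psi$ becomes
\begin{equation}\label{gauge}
\partial_y\psi_1=P_+\psi_2,\qquad\partial_y\psi_2=-P_-\psi_1,\qquad P_\pm=\la+\frac{\partial_xS}{2A}\pm a .
\end{equation}
For $|\la|\le a_0/2$ we have $P_+>0>P_-$, so there is no spectrum there.

By Lemma \ref{adiabatic}, the gaps have total length at most $3$. It follows from \eqref{product} that $\sigma$ and $\rho$ give mass $O(1)$ to each unit interval. By \eqref{trace}, all isospectral potentials are bounded by $2$. Since $\Im m_\pm/\Im z$ is the squared $L^2$ norm of the decaying solution on its half-line, we get
\begin{equation}\label{weyl}
\frac{1+|m_\pm(z)|^2}{\Im m_\pm(z)}\lesssim\frac1{\Im z}\qquad\text{for bounded }z\in\C_+ .
\end{equation}

\subsection{Separation of the edges}

\begin{lem}\label{spacing}
Let $\varphi$ be admissible.
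\begin{enumerate}
\item[(i)] Suppose that $\varphi$ is symmetric, $\la\in\R$, $D\psi=\la\psi$, and $\psi(0)$ is $(1,0)^T$ or $(0,1)^T$. Then $|\psi(y')|\lesssim L|\psi(y)|$ for $0\le y'\le y\le L/2$.
\item[(ii)] If $\varphi$ is nearly symmetric, any three consecutive edges span a length at least $d:=c/(L\log L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $L^{-2}\ll d$, we may assume that $\varphi$ is symmetric. For $|\la|\ge2$, the proof of Lemma \ref{adiabatic} gives $|\psi|\asymp1$ over a period. For $|\la|\le a_0/2$, both components in \eqref{gauge} are nonnegative and increasing. Exchanging the components if necessary, we are left with $a_0/2\le\la\le2$.

Let a prime denote $P_+^{-1}\partial_y$, and put $W=P_-/P_+$. Then $\psi_1'=\psi_2$ and $\psi_2'=-W\psi_1$. As $a$ is even and $S$ is odd, on the half-period we have $W'\asymp A^{-1}\sin x$ and $|W''|\lesssim A^{-2}$. Let $w_1$ be the value of $W'$ at the zero of $W$, with $w_1=0$ if there is none. Integration gives
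\begin{equation}\label{W}
|\{|W|\le w\}|\lesssim A\sqrt w,\qquad|W'^2-w_1^2|\lesssim A^{-2}|W| .
\end{equation}
With $C$ large, set
\[
W_0=C(A^{-1}+w_1^{2/3}),\qquad k=\max(W,W_0)^{1/2},\qquad\cE=k\psi_1^2+k^{-1}\psi_2^2.
\]
The half-period splits into three consecutive intervals, some possibly empty.
\begin{itemize}
\item Where $W\le-W_0$, both components are nonnegative and increasing, and $(\psi_1\psi_2)'\gtrsim W_0|\psi|^2$.
\item The interval where $|W|\le W_0$ has length $O(W_0^{-1/2})$. This follows from the first bound in \eqref{W} if $AW_0\lesssim1$, and from the second otherwise. On this interval $|\cE'|\lesssim W_0^{1/2}\cE$.
\item Where $W\ge W_0$, put $\beta=W'/(2W^{3/2})$. Then $(\cE+\beta\psi_1\psi_2)'=\beta'\psi_1\psi_2$, and \eqref{W} gives $|\beta|\le1$ and $\int|\beta'|\lesssim1$.
\end{itemize}
So $\cE$ changes by a bounded factor over the last two intervals. This proves (i). Using \eqref{W} again, it also gives
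\begin{equation}\label{pruefer}
\int_0^{L/2}|\psi|^2dy\lesssim L\log L\cdot\cE(L/2).
\end{equation}

Since $W'(L/2)=0$, \eqref{W} shows that $k(L/2)^2\asymp\max(W(L/2),A^{-1})$. Thus $k(L/2)$ is comparable to a constant $k_0$ as $\la$ ranges over an interval of length $1/L$. The Wronskian identity gives
\[
\partial_\la\arg(\psi_2+ik_0\psi_1)\big|_{L/2}=\frac{\int_0^{L/2}|\psi|^2dy}{(k_0\psi_1^2+k_0^{-1}\psi_2^2)(L/2)}\in(0,\,CL\log L].
\]
The same holds for $|\la|\ge2$, with $k_0=1$.

The map $\psi\mapsto\sigma_3\psi(-\cdot)$ commutes with $D$. Hence the periodic and antiperiodic eigenfunctions can be chosen with one component vanishing at $0$ and one at $L/2$. Among three of them, two satisfy the same condition at $0$. Between their eigenvalues the angle above grows by at least $\pi/2$. This proves (ii).
\end{proof}

\subsection{Thin bands}

\begin{lem}\label{thin}
Let $\varphi$ be admissible and $L^{-1/4}\le\ell\le1/2$. Each band $\mathsf b$ that meets $[-1+2\ell,1-2\ell]$ has length at most $e^{-cL\ell}$, and
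\begin{equation}\label{hm}
\omega(z,\mathsf b)\lesssim\frac{1+\log^+(1/\dist(z,\mathsf b))}{L\ell}.
\end{equation}
Moreover, for $\mu\in\R$ and $0<\Im z\le1$,
\begin{equation}\label{green}
g(\mu,z)\lesssim\gamma(\mu)\,\frac{\log(2/\Im z)}{\Im z}.
\end{equation}
\end{lem}

\begin{proof}
Let $\psi$ be a Bloch solution of \eqref{gauge}, with $\la$ interior to a band and $|\la|\le1-\ell$. For $|y|\le cL\sqrt\ell$, each of $P_+$, $-P_-$ and $-P_+P_-$ is $\gtrsim\ell$. There $Z=\Re\psi_1\bar\psi_2$ satisfies
\[
\partial_yZ=P_+|\psi_2|^2-P_-|\psi_1|^2\gtrsim\ell|\psi|^2+\sqrt\ell\,|Z| .
\]
So either $Z(1)$ or $-Z(-1)$ is $\gtrsim\ell|\psi(0)|^2$, and it then grows exponentially away from the origin. The mean of $|\psi|^2$ is therefore at least $e^{cL\ell}|\psi(0)|^2$. By (F2), $\Theta'(\la)$ equals this mean divided by the constant $2|\Im\bar\psi_1\psi_2|\le|\psi(0)|^2$. Hence $\Theta'\ge e^{cL\ell}$. As $\Theta$ increases by $\pi/L$ across a band, the length bound follows.

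For $|\Im\zeta|\le1$, the set $E\cap[\Re\zeta+1,\Re\zeta+5]$ has measure at least $1$, and so capacity at least $1/4$. The Green function of its complement with pole $\zeta$ is thus $\log^+(1/|\cdot-\zeta|)+O(1)$. Taking $\zeta\in\mathsf b$, the maximum principle gives \eqref{hm}. Taking $\zeta=z$ shows that $g(\cdot,z)\lesssim\log(2/\Im z)$ on the circle of radius $\Im z/2$ about $z$. On that circle $\gamma\ge\Im z/2$, and the maximum principle outside it gives \eqref{green}.
\end{proof}

\subsection{The classical limit}

Consider admissible potentials with $L\to\infty$. Near each point they converge locally uniformly to a constant, and $M(z)$ is continuous under such convergence. By (F2), locally uniformly in $\C_+$,
\[
\Theta(z)\to\Theta_*(z)=\frac1{2\pi}\int_\T\sqrt{z^2-\varphi_*^2}\,dx .
\]
So $\gamma$ converges weakly on $\R$ to $\gamma_*=\Im\Theta_*$, and $\rho$ converges weakly to the density
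\begin{equation}\label{rhostar}
\rho_*(\la)=|\la|\,\mathcal A[1](\la),\qquad\text{where}\quad\mathcal A[\mathfrak h](\la)=\frac1{\pi^2}\int_0^\pi\mathfrak h(x)\,(\la^2-\varphi_*^2)_+^{-1/2}dx .
\end{equation}
Both $\gamma_*$ and $\rho_*$ are positive and analytic on $I$. The function $\gamma_*$ is positive exactly on $(-1,1)$. The density $\rho_*$ vanishes on $(-a_0,a_0)$, is bounded below for $|\la|>a_0$, and is bounded except for logarithmic singularities at $\pm1$.

For $|\la|\ge a_0$, let $\mathfrak n_\la$ be the probability measure on $\T$ proportional to $(\la^2-\varphi_*^2)_+^{-1/2}dx$, with $\mathfrak n_{\pm a_0}=\delta_\pi$ and $\mathfrak n_{\pm1}=\delta_0$. It is weakly continuous in $\la$.

\begin{lem}\label{classical}
Let $\psi$ be Bloch solutions of \eqref{gauge} with eigenvalues $\la_L\in E$, normalized by $\int_\T|\psi|^2dx=1$. If $\la_L\to\la$, then weakly
\[
|\psi|^2dx\to\mathfrak n_\la,\qquad(|\psi_1|^2-|\psi_2|^2)\,dx\to\la^{-1}\varphi_*\,\mathfrak n_\la .
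\]
\end{lem}

\begin{proof}
Let $\mathfrak n$ be a weak limit of $|\psi|^2dx$. Since $P_+|\psi_2|^2-P_-|\psi_1|^2=A^{-1}\partial_xZ\to0$ as a distribution, $|\psi_1|^2$ and $|\psi_2|^2$ converge to $(\la\pm\varphi_*)\mathfrak n/(2\la)$. In particular $\mathfrak n$ is supported where $G:=\la^2-\varphi_*^2\ge0$.

The identity $P_-\partial_x|\psi_1|^2+P_+\partial_x|\psi_2|^2=0$ gives $2(G\mathfrak n)'=G'\mathfrak n$. Hence $\mathfrak n$ is a multiple of $G^{-1/2}dx$ on the arc $\{G>0\}$, and it has no atom at a simple zero of $G$. When $|\la|=1$ the multiple is zero, because $G^{-1/2}$ is not integrable. In all cases $\mathfrak n=\mathfrak n_\la$.
\end{proof}

\section{Dependence of the solution on the data}\label{s4}

\subsection{The velocity function}

Let $V=\Theta_2'/\Theta'=N_2/N_1$. Define a continuous function $v$ on $\R$ by $v=V$ on $E$ and $v=U/\gamma$ on the gaps, and let
\[
K(\la,\mu)=\frac{v(\la)-v(\mu)}{\la-\mu}.
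\]

\begin{lem}\label{velocity}
For admissible potentials the following hold.
\begin{enumerate}
\item[(i)] The function $v$ is increasing, $|v(\la)-4\la|\lesssim1$, and $\int_{|\mu-\la|\le1}K(\la,\mu)\,d\rho(\mu)\lesssim1$ for $\la\in E$.
\item[(ii)] As $L\to\infty$, $v$ converges almost everywhere to an odd function $v_*$ that depends only on $\varphi_*$. It is analytic on $I$, and $I'=\{\la\in I:v_*'(\la)>0\}$ has countable complement in $I$.
\item[(iii)] Let $\la_L\in E$ converge to $\la$, with $v(\la_L)\to v_0$. On $I$, the measures $K(\la_L,\cdot)\rho$ converge weakly to
\[
\frac{v_*(\mu)-v_0}{\mu-\la}\,\rho_*(\mu)\,d\mu+\mathbf 1_I(\la)\,\gamma_*(\la)v_*'(\la)\,\delta_\la .
\]
If $\la\in I$, then $v_0=v_*(\la)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We count zeros, as in Levermore's work on the Whitham equations \cite{Lev}. For $v_0\in\R$, Rolle's theorem applied to $U-v_0\gamma$ gives a zero of $N_2-v_0N_1$ in each gap. Each solution of $v(\la)=v_0$ gives one more zero. As the degree is $N+1$, the function $v$ is injective, hence increasing.

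For $\la\in E$, consider
\[
\Lambda(z)=\frac{\Theta_2'(z)-v(\la)\Theta'(z)}{z-\la}.
\]
It is a polynomial divided by $\sqrt\Pi$, it is bounded at infinity, and it is imaginary on the gaps. Therefore
\begin{equation}\label{poisson}
\Re\Lambda(z)=\int\frac{\Im z}{|\mu-z|^2}\,K(\la,\mu)\,d\rho(\mu)\ge0 .
\end{equation}
On the other hand, \eqref{theta} gives
\[
(z-\la)\Lambda(z)=4z-v(\la)+\frac1\pi\int\frac{(v(\mu)-v(\la))\gamma(\mu)}{(\mu-z)^2}\,d\mu ,
\]
and $\int\gamma\lesssim1$ by Lemma \ref{adiabatic}. Let $w=\sup_\R|v(\mu)-4\mu|$, which is finite. Positivity at $z=\la+R(i\pm1)$, with $R\ge1$, yields
\[
|v(\la)-4\la|\le8R+C+CwR^{-2}.
\]
By monotonicity this extends to the gaps, up to a constant. Taking $R$ large gives $w\lesssim1$. Then $|\Lambda(\la+i)|\lesssim1$, and \eqref{poisson} gives the last claim.

(ii) By Helly's theorem, $v\to v_*$ along a subsequence. Then $\Theta_2$ converges to the function $\Theta_{2*}$ given by \eqref{theta} with $U=v_*\gamma_*$. Passing to the limit in $\Re\Theta_2'=\pi v\rho$ gives
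\begin{equation}\label{robin}
\Re\Theta_{2*}'=\pi v_*\rho_*\qquad\text{as distributions on }\R .
\end{equation}
Suppose that $\tilde v_*$ is another locally bounded solution, and put $w=(v_*-\tilde v_*)\gamma_*$. Then $w$ is bounded with compact support, and $|\partial_\la|w=-\pi(v_*-\tilde v_*)\rho_*\in L^2_{\rm loc}$. So $w\in H^1$ and $\int w\,|\partial_\la|w\le0$. This forces $w=0$, and then $\tilde v_*=v_*$. By this uniqueness, the limit does not depend on the sequence, and it is odd.

Next we use Lewy's reflection argument \cite{Lew}. By \eqref{robin}, the function $\Theta_{2*}'+i\pi(\rho_*/\gamma_*)\Theta_{2*}$ is imaginary on $I$. It therefore continues analytically across $I$. So does $\Theta_{2*}$, which solves a linear ODE with analytic coefficients. Hence $v_*=\Im\Theta_{2*}/\gamma_*$ is analytic on $I$. If $v_*$ were a constant $v_0$ on a subinterval, then $\Theta_{2*}'-v_0\Theta_*'$ would vanish there, and hence everywhere. This is false at infinity.

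(iii) The functions $\Lambda$ converge to $(\Theta_{2*}'-v_0\Theta_*')/(z-\la)$, so the measures in \eqref{poisson} converge as well. On $I$, the real part of the numerator is $\pi(v_*-v_0)\rho_*$. If $\la\in I$, monotonicity gives $v_0=v_*(\la)$, and the numerator equals $i\gamma_*(\la)v_*'(\la)$ at $\la$. This produces the atom.
\end{proof}

By (i), $|K-4|\lesssim|\la-\mu|^{-1}$. Combining this with the local bound in (i), we obtain for every function $\xi$ on $E$
\begin{equation}\label{Kbound}
\sup_{\la\in E}\jb\la^{1/4}\int|K(\la,\mu)-4|\,|\xi(\mu)|\,d\rho(\mu)\lesssim\sup_{\mu\in E}\jb\mu^{1/2}|\xi(\mu)| .
\end{equation}

\subsection{The variation formula}

Let $\varphi^\tau$ be a real-analytic family of admissible, nearly symmetric potentials, obtained by truncation at a fixed order. Here $\tau$ ranges over a compact interval, and a dot denotes $\partial_\tau$. Each gap is either always closed or closed for finitely many $\tau$. We differentiate away from those finitely many values.

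The function $\xi=-\dot\Theta/\Theta'=-\dot\Delta/\Delta'$ is real and rational, with poles only at the $\la_j$. On $E$ it is the derivative of the Bloch eigenvalue at fixed quasi-momentum. Thus $\xi=\langle\dot Q\psi,\psi\rangle$ for a normalized Bloch solution at time zero. Since $D\dot Q+\dot QD=J\partial_y\dot Q+2\Re(\bar q\dot q)$, we have
\begin{equation}\label{xidecay}
|\xi(\la)|\lesssim\jb\la^{-1}\big(\|\Re\bar\varphi\dot\varphi\|_\infty+A^{-1}\|\partial_x\dot\varphi\|_\infty\big),\qquad\la\in E.
\end{equation}

A \emph{frozen family} is a family of solutions of \eqref{q} with the spectra of $\varphi^\tau$, in which each angle $\theta_j(0,0)$ is constant as long as its gap stays open. If the $\varphi^\tau$ are symmetric, the solutions with data $\varphi^\tau$ form a frozen family. Indeed, $m_+=m_-$ at $(0,0)$, so each $\mu_j$ is an edge and $\theta_j(0,0)\in\pi\Z$.

We follow $M$ at a fixed point $(y,s)$, together with
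\[
B(z)=\log\frac{n_+}{n_-}=-2\Re F+\log\frac{\Im m_+}{\Im m_-},\qquad n_\pm=|\psi_{\pm,1}|^2\Im m_\pm .
\]
Both are continuous in $\tau$. By \eqref{weyl}, \eqref{green} and $\sum_jh_j\lesssim L$, for fixed $z$ with $0<\Im z\le1$ we have
\begin{equation}\label{Bbound}
|B(z)|\lesssim_zL .
\end{equation}

For a function $f$ on $E$ and a symmetric matrix $\cC$, set
\[
\cC_f(z)=\int\frac{f\,d\Sigma}{\la-z},\qquad\Omega^\pm[\cC]=\frac{(J\psi_\pm)^*(\Im\cC)(J\psi_\pm)}{n_\pm}.
\]
Then $\Omega^\pm[\cC_f(z)]=\int f\,d\Omega_z^\pm$ for positive measures $\Omega_z^\pm$, which satisfy
\begin{equation}\label{Omega}
d\Omega^\pm_z\le\frac{1+|m_\pm(z)|^2}{\Im m_\pm(z)}\,\frac{\Im z}{|\la-z|^2}\,d\sigma(\la).
\end{equation}
They are probability measures, because $MJ\psi_\pm=\pm\frac12\psi_\pm$ gives $\Omega^\pm[M]=1$.

By \eqref{real}, $\Psi'\Psi^{-1}$ is real on $\R$. It is traceless, it vanishes at infinity, and it is $O(|z-e|^{-3/2})$ at each endpoint $e$ of an open gap. Hence
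\begin{equation}\label{fuchs}
\Psi'\Psi^{-1}=\sum_e\frac{X_eJ}{z-e}
\end{equation}
with real symmetric matrices $X_e$. This is the Fuchsian system of \cite{KK,DIKZ}, and the term $\cR$ below is its Schlesinger deformation.

\begin{prop}\label{variation}
Consider a frozen family. Let
\begin{equation}\label{f}
f(\la)=\int\big(K(\la,\mu)-4\big)\,\xi(\mu)\,d\rho(\mu),\qquad\la\in E,
\end{equation}
and let $\hat f$ be its bounded harmonic extension to $\C\setminus E$. Then $f$ is smooth on $E$, and
\begin{equation}\label{var}
\dot M=\cC JM-MJ\cC,\qquad\dot B=\Omega^+[\cC]+\Omega^-[\cC]-4s\hat f,
\end{equation}
where
\[
\cC=2s\,\cC_f+\cR-s\nu\,\mathrm{Id},\qquad\cR(z)=\sum_e\frac{\xi(e)X_e}{e-z},\qquad\nu=4\lim_{\la\to\infty}\la\,\xi(\la).
\]
\end{prop}

\begin{proof}
The function $\dot\Theta_2+\xi\Theta_2'$ is real on $E$. It is bounded at the endpoints, since $\xi(e)=\dot e$. On the gaps its real part is $\Re\dot\Theta_2$, and it has at most simple poles at the $\la_j$, with imaginary residues $i\varkappa_j$. Set
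\[
\Gamma(z)=\dot\Theta_2+\xi\Theta_2'-\sum_j\frac{i\varkappa_j}{z-\la_j}.
\]
This function is bounded and continuous on $\overline{\C_+}$, with $\Gamma(\infty)=\nu$. On the gaps $\Re\Theta$ does not depend on $\tau$. So \eqref{linear} gives $\dot\theta_j=-2s\Re\Gamma$ on $G_j$.

Fix $\la\in E$, and integrate $(\Lambda-4\Theta')\xi$ along $\R+i0$, with $\Lambda$ as in \eqref{poisson}. The integrand is $O(z^{-2})$. It is imaginary on the gaps, and has residue $i\varkappa_j/(\la_j-\la)$ at $\la_j$. The real part of Cauchy's theorem reads
\[
f(\la)+\sum_j\frac{\varkappa_j}{\la_j-\la}=0 .
\]
Thus $f$ is smooth and $\Im\Gamma=-f$ on $E$. Since $\Re\Gamma$ is constant on each gap, $\Im\Gamma$ extends evenly to a harmonic function off $E$. Hence $\Im\Gamma=-\hat f$.

By \eqref{real}, $\dot\Psi\Psi^{-1}$ is real on $E$, and its imaginary part on $G_j$ is $\dot\theta_jMJ$. It follows that
\[
\dot\Psi\Psi^{-1}+2is\Gamma MJ-2s\,\cC_fJ-\cR J
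\]
is real on $\R$. Near an endpoint $e$ we have $\dot\Psi+\dot e\Psi'=O(|z-e|^{-1/4})$, so this expression is $O(|z-e|^{-1/2})$. By reflection and Liouville's theorem it equals its value at infinity, which is $-s\nu J$. In other words,
\[
\dot\psi_\pm=\cC J\psi_\pm\mp is\Gamma\psi_\pm .
\]
Differentiating $M=\frac12(\psi_+\psi_-^T+\psi_-\psi_+^T)$ and $n_\pm=\pm\frac i2\psi_\pm^*J\psi_\pm$ gives \eqref{var}.
\end{proof}

\subsection{Bounds on the error}

The term $\cR$ does not grow with $s$. To reach a fixed time $t$ we need it to be $o(L^2)$.

\begin{prop}\label{error}
Suppose that $|\xi(\la)|\le\jb\la^{-1}$ on $E$. Then for bounded $z\in\C_+$, uniformly in the angles,
\[
|\cR(z)|\lesssim L^{2-c}\,(\Im z)^{-2}.
\]
\end{prop}

\begin{proof}
A change of frame multiplies $\Psi$ by a rotation on the left and a constant diagonal matrix on the right. So it conjugates $\cR$, and it suffices to bound $\cR_{11}$ in the frames where no $\mu_j$ is an edge. The $(1,2)$ entry of \eqref{fuchs} reads
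\[
M_{11}F'(\zeta)=\sum_e\frac{r_e}{\zeta-e},\qquad r_e=-(X_e)_{11}.
\]

\emph{Step 1: a bound on $F'$.} Let $\mathfrak m_0$ be the part of $\mathfrak m$ that comes from the points $|\mu_j|\le2$. Its total variation is $O(L)$. For $x\in\R$ put
\[
\kappa(x)=1+\int\frac d{d+|\mu-x|}\,|\mathfrak m_0|(d\mu),\qquad\mathsf M(x)=|M_{11}(x+id)| .
\]
By \eqref{green} and Lemma \ref{adiabatic}, the positive harmonic function $\sum_{|\mu_j|>2}g(\cdot,\mu_j)$ is $O(\log^2L)$ at $x+id$. Harnack's inequality controls its gradient. Therefore
\begin{equation}\label{Fprime}
d\,|F'(\zeta)|\lesssim(d/\Im\zeta)^2\,\kappa(x)\log^2L\qquad\text{for }|\zeta-x|\le d .
\end{equation}

\emph{Step 2: one cluster.} Join two endpoints in a cluster if their distance is less than $d/100$. By Lemma \ref{spacing}, a cluster is a single endpoint, or the two ends of a short gap, or the two ends of a short band. Short bands occur only in $[-3,3]$, by Lemma \ref{adiabatic}. We claim that a cluster with center $x$ contributes to $\cR_{11}(z)$ at most
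\begin{equation}\label{cluster}
C\,\frac{\mathsf H\log L}{\jb x^2(\Im z)^2},\qquad\text{where }\mathsf H=\mathsf M(x)\,\kappa(x)\log^2L .
\end{equation}

Choose a disc with center $x$ and radius $r\asymp d$ that contains no other endpoint, and such that the cluster lies within $r/2$ of $x$. Let $\Pi_x(\zeta)$ be the product of $\zeta-e$ over the cluster. The function $Y=\Pi_xM_{11}F'$ is real and analytic in the disc. We bound it on the boundary by \eqref{harnack} and \eqref{Fprime}, and apply the maximum principle to $((\zeta-x)^2-r^2)^3Y$. This gives
\begin{equation}\label{Y}
|Y|+d|Y'|\lesssim d^{\deg\Pi_x-1}\,\mathsf H\qquad\text{for }|\zeta-x|\le r/2 .
\end{equation}
For a single endpoint we get $|r_e|\lesssim\mathsf H$, which proves \eqref{cluster}.

For a short gap $G_j$, the same argument applies to the rational function $\Pi_xM_{11}^2/(\zeta-\mu_j)^2$. It gives $|\Pi_x(\mu_j)|\,|M_{11}'(\mu_j)|^2\lesssim\mathsf M(x)^2$. Since $F'$ has residue $\pm1$ at $\mu_j$,
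\[
|Y(\mu_j)|=|\Pi_x(\mu_j)M_{11}'(\mu_j)|\lesssim|G_j|\,\mathsf M(x).
\]
By \eqref{Y}, $|Y(e_j^\pm)|\lesssim|G_j|\mathsf H$. So again $|r_e|\lesssim\mathsf H$ at both ends.

For a short band $[e,e']$, \eqref{Y} gives $|r_e+r_{e'}|\lesssim\mathsf H$ and $|e-e'||r_e|\lesssim d\,\mathsf H$. Hence \eqref{cluster} follows once we show that
\begin{equation}\label{lipschitz}
|\xi(e)-\xi(e')|\lesssim|e-e'|\,d^{-1}\log L .
\end{equation}
We may assume that $|e-e'|\ll d/\log L$. Let $\zeta_m$ be the zeros of $\Delta$, one in each band, with $\zeta_n\in[e,e']$. The partial fraction expansions of $\dot\Delta/\Delta$ and $\Delta'/\Delta$, summed symmetrically, give
\[
\xi(\la)-\xi(\zeta_n)=\sum_{m\ne n}\frac{\xi(\zeta_m)-\xi(\zeta_n)}{\la-\zeta_m}\bigg/\bigg(\frac1{\la-\zeta_n}+\sum_{m\ne n}\frac1{\la-\zeta_m}\bigg).
\]
Let $\la\in[e,e']$. In each sum, the terms with $|\zeta_m|\le10$ contribute $O(d^{-1}\log L)$ by Lemma \ref{spacing}. The others contribute $O(L)$, because $\zeta_m=\pi m/L+O(1)$ and $|\xi(\zeta_m)|\le\jb{\zeta_m}^{-1}$. This proves \eqref{lipschitz}.

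\emph{Step 3: summation.} Let $\ell=L^{-\delta_0}$. The centers of the clusters are separated by $cd$. Using the total masses of $|\mathfrak m_0|$ and $\sigma$, the sums over these centers satisfy
\begin{equation}\label{sums}
\sum_x\jb x^{-2}\kappa(x)\lesssim L\log L,\qquad\sum_{|x|\le1}\mathsf M(x)\lesssim d^{-1}\log L .
\end{equation}

Suppose first that $|x|\le1-3\ell$. By \eqref{hm}, each band within distance $\ell$ of $x$ has $|\mathfrak m_0|$-mass $O(\ell^{-1}\log L)$. An interval of length $d$ meets $O(1)$ bands and gaps. Hence $\kappa(x)\lesssim\ell^{-1}\log^2L$.

Suppose next that $|x|\ge1-3\ell$. By Lemma \ref{adiabatic}, the gaps outside $[-1-3\ell,1+3\ell]$ have total length at most $\ell$. So \eqref{product} gives $|M_{11}(x+i\ell)|\lesssim\ell^{-1/2}$, and \eqref{harnack} gives $\mathsf M(x)\lesssim\ell^{1/2}/d$.

With \eqref{sums}, the sum of \eqref{cluster} is at most $(L\ell^{-1}+L^2\ell^{1/2})(\log L)^C(\Im z)^{-2}$.
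\end{proof}

\subsection{Data that are not symmetric}

Random data are never symmetric. The next lemma lets us replace them by a frozen family.

\begin{lem}\label{stability}
Let $\varphi$ and $\tilde\varphi$ be admissible, with $\varphi$ symmetric and $\|\tilde\varphi-\varphi\|_{C^3}\le\varrho\le L^{-10}$. Let $M$ and $\widetilde M$ be the Weyl matrices of the two solutions at $(y,s)$. Let $\widehat M$ be that of the solution with the spectrum of $\tilde\varphi$ and the initial angles of $\varphi$, where a gap that is closed for $\varphi$ is given the angle $0$. Then, on compact subsets of $\C_+$,
\[
|\widehat M-M|\lesssim(|s|+L^2)\varrho,\qquad|\widetilde M-\widehat M|\lesssim L^C\varrho^{1/9}.
\]
\end{lem}

\begin{proof}
Join $\varphi$ to $\tilde\varphi$ by a truncated segment $\varphi^\tau$. The first bound follows from \eqref{Kbound}, \eqref{xidecay} and Propositions \ref{variation} and \ref{error}.

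For the second, we estimate the true initial angles of $\varphi^\tau$. Let $\psi$ be the solution of $D\psi=\la\psi$ with $\psi(0)=(0,1)^T$. For $\tau=0$ we have $|\psi(L/2)|=|\psi(-L/2)|$. Also, by Lemma \ref{spacing}(i) and reduction of order, the transfer matrix from $y'$ to $y$ has norm $O(L^3|\psi(y)|/|\psi(y')|)$ for $0\le y'\le y\le L/2$. By Duhamel's formula, passing to $\varphi^\tau$ changes $\psi(\pm L/2)$ by a relative error $O(L^4\varrho)$.

At $\la=\mu_j$, the solution $\psi$ is a Floquet solution. Hence $\gamma(\mu_j)\lesssim L^3\varrho$. Since also $\gamma(\mu_j)\lesssim\jb{\mu_j}^{-2}$, we get
\[
\sum_j\gamma(\mu_j)\lesssim\varrho_1:=L^2\varrho^{1/3}.
\]
On the line $\Re z=\la_j$ we have $\gamma\ge h_j$. By the maximum principle on each side of this line, $\omega(\mu,E\cap[e_j^+,\infty))$ is within $\gamma(\mu)/h_j$ of $\{0,1\}$. So \eqref{abel} gives $|G_j|\dist(\theta_j,\pi\Z)\lesssim\varrho_1$ for every $\tau$. The lengths $|G_j|$ vary by $O(\varrho)$ along the segment. By continuity in $\tau$, the differences $\delta\theta_j\in[-\pi,\pi]$ between the angles of $\widetilde M$ and $\widehat M$ satisfy $|G_j||\delta\theta_j|\lesssim\min(\varrho_1,\jb{\la_j}^{-2})$. Therefore
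\[
\sum_j|G_j||\delta\theta_j|\lesssim L\varrho_1^{1/3}.
\]

Now interpolate the angles linearly, keeping $E$ fixed. As in Proposition \ref{variation},
\[
\dot\Psi\Psi^{-1}=\frac1\pi\sum_j\delta\theta_j\int_{G_j}\frac{M(\la)J}{\la-z}\,d\la .
\]
Let $w\le1$ be a lower bound for the lengths of the two bands next to $G_j$. By \eqref{product}, on $G_j$,
\[
|M(\la)|\lesssim|G_j|\prod_\pm|\la-e_j^\pm|^{-1/2}\big(|\la-e_j^\pm|+w\big)^{-1/2}.
\]
If $|G_j|\le d/2$, we may take $w=d/2$. In any case we may take $w=e^{-CL}$, since $|\Delta'|\le e^{CL}$ on $\R$. Thus $\int_{G_j}|M|\lesssim L|G_j|/d$, and the second bound follows.
\end{proof}

\subsection{Prescribing the flow}

\begin{lem}\label{control}
Let $I_0\subset I'$ be compact. Let $f_0$ be a real smooth function supported in $I_0$, with $|f_0|\le1$ and $|\supp f_0|\le\varpi^2$. There are cosine polynomials $\mathfrak a$ and $\mathfrak v$, with $\int_\T\mathfrak v=0$, that have the following property.

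Suppose that $L\to\infty$ and that the families $\varphi^\tau=ae^{iS}$ satisfy
\begin{equation}\label{direction}
\dot a\to\mathfrak a,\qquad-\frac{\dot S}{2A}\to\int_0^x\mathfrak v\qquad\text{in }C^1(\T).
\end{equation}
Then $|\xi(\la)|\lesssim_{f_0}\jb\la^{-1}$, and the function \eqref{f} satisfies
\[
\limsup_{L\to\infty}\ \sup_{\la\in E}\jb\la^{1/4}|f(\la)-f_0(\la)|\lesssim_{I_0}\varpi .
\]
If $f_0$ is odd, one can take $\mathfrak v=0$.
\end{lem}

\begin{proof}
The bound on $\xi$ is \eqref{xidecay}. In the gauge \eqref{gauge}, the derivative of the operator is $\mathfrak a\sigma_3+\mathfrak v+o(1)$. By Lemma \ref{classical} and the decay of $\xi$, we have $\sup_E\jb\la^{1/2}|\xi-\xi_*|\to0$, where
\[
\xi_*(\la)=\int(\la^{-1}\varphi_*\mathfrak a+\mathfrak v)\,d\mathfrak n_\la .
\]
In the notation \eqref{rhostar}, $\xi_*\rho_*=\sgn\la\,\mathcal A[\varphi_*\mathfrak a]+|\la|\,\mathcal A[\mathfrak v]$. Put $\xi_0=f_0/(\gamma_*v_*')$. We will arrange that
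\begin{equation}\label{goal}
|\xi_*(\la)-\xi_0(\la)|\lesssim\varpi\jb\la^{-1}\qquad\text{for }|\la|\ge a_0.
\end{equation}

Splitting $\xi_0$ into odd and even parts leads to two equations on $(a_0,1)$ of the form $\mathcal A[\mathfrak h](\la)=\Phi(\la^2)$. Here $\Phi$ is smooth and $O(1)$. Its support has measure $O(\varpi^2)$ and lies in a fixed compact subset of $(a_0^2,1)$. Set
\[
\Phi_1(w)=\int\Phi(w')(w-w')_+^{-1/2}dw'=O(\varpi),\qquad\mathfrak h=-\pi\,\partial_x\big[\Phi_1(\varphi_*^2)\big]\quad\text{on }[0,\pi].
\]
Abel's inversion formula gives
\[
\mathcal A[\mathfrak h](\la)=\Phi(\la^2)-\frac1\pi\int_1^\infty\Phi_1'(w)(\la^2-w)_+^{-1/2}dw .
\]
The last term vanishes for $|\la|<1$, and it is $O(\varpi^2)$ for $|\la|\le2$.

The function $\mathfrak h$ is continuous and has a primitive of size $O(\varpi)$. So subtracting the mean from $\mathfrak v$ changes $\xi_*$ by $O(\varpi)$. After this subtraction, integration by parts gives $|\xi_*|\lesssim\varpi/|\la|$ for $|\la|\ge2$. This proves \eqref{goal} with continuous even functions $\mathfrak a,\mathfrak v$. Uniform approximation by cosine polynomials preserves it.

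By \eqref{Kbound}, it remains to evaluate \eqref{f} with $\xi_0$ in place of $\xi$. For $|\la|\ge2$ the result is $O(\varpi^2/|\la|)$ in the limit. For $|\la|\le2$, Lemma \ref{velocity}(iii) shows that its limit points are $\gamma_*v_*'\xi_0+O(\varpi^2)=f_0+O(\varpi^2)$.
\end{proof}

\section{Large Deviations Principle: the lower bound}\label{s5}

\subsection{A family of perturbations}

Let $s\ge t_0A^2$, and put $k=\lfloor\log\log L\rfloor$ and $r=s^{-1}L\log L$. For $p\in[-2r,2r]^{2k+1}$ define
\[
a_p=\sum_{j=0}^kp_j\cos jx,\qquad S_p=\sum_{j=1}^kp_{-j}\sin jx,\qquad\varphi_p=(\varphi_*+a_p)\Big(1+iS_p-\frac{S_p^2}2\Big).
\]
These profiles are symmetric. For both choices in \eqref{coeff}, the functions $e^{ijx}$ and $e^{ijx}\varphi_*$ have norm $O(e^{Cj^2})$ in $\cH$. Hence
\begin{equation}\label{CM}
\|\varphi_p-\varphi_*\|_\cH\lesssim re^{Ck^2}=rL^{o(1)}\to0 .
\end{equation}
Let $\mathsf n$ be a large fixed integer.

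\begin{prop}\label{return}
For each $\delta>0$ there is $c_\delta>0$ with the following property. Let $L$ be large, let $s\ge t_0A^2$, and let $\chi$ be smooth with $\|\chi\|_{C^3}\le L^{-2\mathsf n}$. Choose $(p,y)$ uniformly in $[-r,r]^{2k+1}\times[0,L]$. Then the solution of \eqref{q} with profile $\varphi_p+\chi$ satisfies
\[
|q(y,s)|>1-\delta
\]
with probability at least $c_\delta$.
\end{prop}

The proof occupies this subsection and the next two, in which $\P$ and $\E$ refer to $(p,y)$. We argue by contradiction. Fix a sequence of triples $(L,s,\chi)$, with $L\to\infty$, along which the probability tends to zero.

The value of $q$ can be read from $M$ at a finite point. For large $R$ let
\[
q_R=R\big(\Re M_{11}-\Re M_{22}+2i\Re M_{12}\big)(iR).
\]
Expanding \eqref{product} in every frame and using Lemma \ref{adiabatic}, we find
\begin{equation}\label{qR}
|q-q_R|\lesssim R^{-1}+L^{-1}.
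\end{equation}

We truncate all profiles and replace the true solutions by a family that is frozen along every segment in $p$.
\begin{itemize}
\item If $s\le L^{\mathsf n}$, we use the solutions with data $\varphi_p$.
\item If $s>L^{\mathsf n}$, then $\|\varphi_p+\chi-\varphi_*\|_{C^3}\le L^{2-\mathsf n}$. We use the solutions with the spectrum of $\varphi_p+\chi$ and the initial angles of $\varphi_*$.
\end{itemize}
By Lemma \ref{stability} and \eqref{qR}, this changes $q(y,s)$ by $o(1)$, uniformly in $(p,y)$.

By \eqref{weyl} and \eqref{qR}, along a subsequence $(m_+,m_-,q)$ converges in law. Here Herglotz functions carry the topology of locally uniform convergence. We keep the notation $M,\Sigma,\sigma,\Omega_z^\pm$ for the limit. In the limit $|q|\le1-\delta$ almost surely, while $\E|q|^2\ge a_0^2$ by conservation of mass. Also $\E\sigma=\rho_*\,d\la$. In particular, $\sigma$ almost surely gives no mass to $(-1,1)\setminus I'$.

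\begin{lem}\label{mass}
There is $\delta_1>0$ such that, in the limit, $\sigma(I')\ge\delta_1$ almost surely.
\end{lem}

\begin{proof}
By Lemma \ref{adiabatic}, in every frame the limit satisfies
\[
M_{11}=\frac i2\exp\int_{-1}^1\frac{\varsigma\,d\la}{\la-z},\qquad|\varsigma|\le\frac12,\qquad\det M=-\frac14 .
\]
Such symmetric matrix functions form a compact set. On this set $q$ is continuous and $\sigma((-1,1))$ is lower semicontinuous.

Suppose that $\sigma((-1,1))=0$. Then $M_{11}$ is real and increasing on $(-1,1)$, so $M_{11}=\frac i2(z-\mu)/\sqrt{z^2-1}$ for some $\mu$. This holds in every frame, which gives $M=\frac i2(z+Q)/\sqrt{z^2-1}$. The determinant then forces $|q|=1$. So $\sigma((-1,1))$ has a positive minimum on the compact subset $\{|q|\le1-\delta\}$.
\end{proof}

Given $f_0$ as in Lemma \ref{control}, let $\tilde p$ be the vector with $a_{\tilde p}=\mathfrak a$ and $S_{\tilde p}=-2A\int_0^x\mathfrak v$. The factor $1+iS_p-S_p^2/2$ has modulus $(1+S_p^4/4)^{1/2}$ and argument $S_p+O(S_p^3)$, and $\|S_p\|_{C^3}\le L^{-1+o(1)}$. So differentiation in the direction $\tilde p$ satisfies \eqref{direction}, uniformly in $p$.

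From now on we move along the path
\[
p(\tau)=p+\frac{\tau}{2s}\,\tilde p,\qquad|\tau|\le1 .
\]
Propositions \ref{variation} and \ref{error} and Lemma \ref{control} give, for large $L$ and bounded $z$,
\begin{gather}
\dot M=\cC JM-MJ\cC,\qquad\cC=\cC_f-\tfrac\nu2\,\mathrm{Id}+O_{f_0}\big(L^{-c}(\Im z)^{-2}\big),\label{flowM}\\
\dot B(z)=\int f\,d(\Omega_z^++\Omega_z^-)-2\hat f(z)+O_{f_0,z}(L^{-c}),\label{flowB}\\
|f(\la)-f_0(\la)|\lesssim_{I_0}\varpi\jb\la^{-1/4}.\label{flowf}
\end{gather}
Moreover $\|\tilde p\|_{\ell^1}/(sr)\lesssim_{f_0}1/\log L$. Hence
\begin{equation}\label{TV}
\text{the total variation distance between the laws of $p(\tau)$ and $p$ tends to zero.}
\end{equation}

\subsection{The local spectrum is singular}

\begin{lem}\label{singular}
In the limit, almost surely, $\sigma$ is singular on $I$ and $d\Sigma/d\sigma$ has rank one $\sigma$-almost everywhere on $I$.
\end{lem}

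\begin{proof}
Fix $x\in I'$. Constants in this proof may depend on $x$. Let $0\le f_1\le1$ be smooth, equal to $1$ near $x$, and supported in an interval of small length $\varpi^2/2$. We use $f_0(\la)=f_1(\la)-f_1(-\la)$. This function is odd, so $\mathfrak v=0$ and $\|\tilde p\|_{\ell^1}\lesssim_{f_0}1$.

Fix $z$ with $\Re z=x$ and $0<\Im z\le1$. Integrating along the lines parallel to $\tilde p$ and using \eqref{Bbound}, we get
\[
|\E\dot B(z)|\lesssim_{f_0,z}\frac L{sr}\to0 .
\]
So \eqref{flowB} and \eqref{flowf} give
\[
\E\int f_1\,d(\Omega_z^++\Omega_z^-)\le\E\int f_1(-\la)\,d(\Omega_z^++\Omega_z^-)+2\,\E\hat f_1(z)+C\varpi+o(1).
\]
By \eqref{weyl} and \eqref{Omega}, the first term on the right is at most $C\,\E\int f_1(-\la)\,d\sigma\lesssim\varpi^2+o(1)$. For the second we sum \eqref{hm} over the bands that meet $\supp f_1$. Each band has $\rho$-mass $1/L$, so
\[
\hat f_1(z)\lesssim\int_{\supp f_1}\Big(1+\log^+\frac1{|\la-z|}\Big)\rho_*\,d\la+o(1)\lesssim\varpi+o(1).
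\]
In the limit we therefore have $\E\int f_1\,d\Omega_z^\pm\le C\varpi$, with $C$ independent of $\Im z$.

The limiting $\Omega_z^\pm$ are still probability measures, because $M$ is bounded at $i\infty$. Suppose that $m_\pm(x+i0)$ exists and lies in $\C_+$. Then \eqref{Omega} shows that $\int(1-f_1)\,d\Omega_z^\pm\to0$ as $\Im z\to0$. By Fatou's lemma, this event has probability at most $C\varpi$. Since $\varpi$ is arbitrary, it has probability zero.

By Fubini's theorem, $m_\pm$ almost surely have real boundary values almost everywhere on $I$. The same is then true of $M$, so $\sigma$ is singular on $I$.

The rank statement is Kac's theorem \cite{Kac}. Indeed, at $\sigma$-almost every point of $I$ we have $\Im\tr M\to\infty$ and $\Im M/\Im\tr M\to d\Sigma/d\sigma$, whereas $\det\Im M\le|\det M|=1/4$.
\end{proof}

\subsection{Raising the amplitude}

We return to finite $L$. Let $0\le f_0\le1$, and along $p(\tau)$ define
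\[
T=\int f_0\,d\Sigma,\qquad\zeta=T_{11}-T_{22}+2iT_{12},\qquad\cE=|q_R|^2,\qquad w=\Re(i\zeta\bar q_R).
\]
The quantities $\cE$, $w$, $\tr T$ and $\det T$ do not depend on the frame.

\begin{lem}\label{ode}
Let $\delta_2\in(0,1)$. Choose $R$ large, then $\varpi$ small in terms of $I_0$, $R$ and $\delta_2$, and finally $L$ large. Then, up to additive errors of size at most $\delta_2$,
\begin{gather*}
\dot\cE=2w,\qquad|\dot w|\le C,\qquad\dot w\ge(\tr T)^2-C\sqrt{\det T}-|w|,\\
|\partial_\tau\tr T|\le\tr T,\qquad|\partial_\tau\det T|\le2\det T .
\end{gather*}
The constant $C$ does not depend on $f_0$, $I_0$ or $R$.
\end{lem}

\begin{proof}
We need an estimate that does not involve derivatives of $f_0$. Let $f_2$ be real, smooth on $E$ and compactly supported, and let $\be\in\R^2$. Put $Y=\cC_{f_2}\be$, and on $E$ put $\mathsf A=\Re\cC_{f_2}$.

The function $Y^TM^{-1}Y$ is analytic in $\C_+$, real on the gaps, and $O(z^{-2})$ at infinity. Near an endpoint $e$ we have $\cC_{f_2}=f_2(e)M+O(1)$, so this function is $O(|z-e|^{-1/2})$. Its integral over $\R$ therefore vanishes. On $E$ we have $Y=\mathsf A\be+i\pi f_2\Sigma'\be$ and $M=i\pi\Sigma'$. Taking imaginary parts gives
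\begin{equation}\label{isometry}
\int_E(\mathsf A\be)^T(\Sigma')^{-1}(\mathsf A\be)\,d\la=\pi^2\int f_2^2\;\be^Td\Sigma\,\be .
\end{equation}

By Stieltjes inversion, a term $\cC_{f_2}$ in \eqref{flowM} contributes $X+X^T$ to $\dot T$, where $X=\int_Ef_0\,\mathsf AJ\Sigma'\,d\la$. Since $J\Sigma'J^T=(4\pi^2\Sigma')^{-1}$, the Cauchy--Schwarz inequality and \eqref{isometry} yield
\begin{equation}\label{CS}
|\be^TX\be'|\le\frac12\Big(\int f_2^2\,\be^Td\Sigma\,\be\Big)^{1/2}\Big(\int f_0^2\,\be'^Td\Sigma\,\be'\Big)^{1/2}.
\end{equation}

The multiple of the identity in \eqref{flowM} only rotates the frame, so we may ignore it. Split $f-f_0$ smoothly into a part supported in $[-3,3]$ and a part supported in $|\la|\ge2$. The first contributes $O(\varpi)$ to $\dot T$, by \eqref{flowf} and \eqref{CS}. So does the second, because its Cauchy transform is $O(\varpi)$ on $[-1,1]$.

The last term in \eqref{flowM} contributes $O(L^{-c}(\Im z)^{-3})$ to $\dot M$. Using an almost analytic extension of the fixed function $f_0$, we see that it contributes $o(1)$ to $\dot T$. Finally, we take $f_2=f_0$ in \eqref{CS}. Up to a small error,
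\begin{equation}\label{Tdot}
|\be^T\dot T\be'|\le(\be^TT\be)^{1/2}(\be'^TT\be')^{1/2}.
\end{equation}
In a basis that diagonalizes $T$, this gives the last two inequalities of the lemma.

At $z=iR$ we have $M=\frac i2\mathrm{Id}+O(R^{-1})$ and $\cC_{f_0}=iT/R+O(R^{-2})$. So \eqref{flowM} and \eqref{flowf} give
\[
\dot q_R=i\zeta+O(R^{-1})+O_{R,I_0}(\varpi)+o(1).
\]
Choose the frame in which $q_R\ge0$ at the given value of $\tau$. Then $w=-2q_RT_{12}$, and up to small errors
\[
\dot\cE=2w,\qquad\dot w=|\zeta|^2-2q_R\dot T_{12}.
\]
Here $|\zeta|^2=(\tr T)^2-4\det T$. By \eqref{Tdot}, $|\dot T_{12}|\le\sqrt{T_{11}T_{22}}\le\sqrt{\det T}+|T_{12}|$. As $T$ and $q_R$ are bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{return}]
Let $\cE_*\ge a_0^2$ be the essential supremum of $|q|^2$ in the limit. Fix $\vartheta>0$, small in terms of $\delta_1$. Choose a point in the support of the limiting law at which Lemmas \ref{mass} and \ref{singular} hold and
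\[
|q|^2>\cE_*-\vartheta^3 .
\]
Work in the frame in which $q>0$ at this point. We claim that there is a compact set $Z\subset I'$ of Lebesgue measure zero such that one of the following holds:
\begin{enumerate}
\item[(a)] $|\Sigma_{12}(Z)|>\vartheta/2$;
\item[(b)] $\sigma(Z)>\delta_1/3$ and $\det\Sigma(Z)<C\vartheta$.
\end{enumerate}
Since $\sigma$ is singular and inner regular, it is enough to find a Borel set $Z\subset I'$. If the total variation of $\Sigma_{12}$ on $I'$ exceeds $\vartheta$, the Hahn decomposition gives (a).

Otherwise, split $I'$ according to which diagonal entry of $d\Sigma/d\sigma$ is smaller. As this matrix has rank one, the smaller entry is at most $|d\Sigma_{12}/d\sigma|$. So on each of the two parts, one diagonal entry of $\Sigma$ has mass at most $\vartheta$. The part with the larger $\sigma$-mass satisfies (b).

Fix a compact neighborhood $I_0\subset I'$ of $Z$, and let $\delta_2=\vartheta^3$. Take $R$ large enough for Lemma \ref{ode} and for $\big||q|^2-|q_R|^2\big|+|q-q_R|\le\vartheta^3$. Choose a smooth $0\le f_0\le1$, equal to $1$ on $Z$, and supported in a very small neighborhood of $Z$. Since $Z$ is compact and null, $\varpi$ is then as small as Lemma \ref{ode} requires. Also (a) or (b) holds with $T$ in place of $\Sigma(Z)$.

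These conditions on $(q,T)$ are open. So for large $L$, on an event whose probability is bounded below, we have $\cE(0)\ge\cE_*-2\vartheta^3$ together with
\[
|w(0)|\ge c\vartheta\ \text{ in case (a)},\qquad\tr T(0)\ge\delta_1/3\ \text{ and }\ \det T(0)\le C\vartheta\ \text{ in case (b)}.
\]

In case (a), the relations $\dot\cE=2w+O(\vartheta^3)$ and $|\dot w|\le C$ show that $\cE$ gains at least $c\vartheta^2$ at one of the two times $\tau=\pm c'\vartheta$.

In case (b), Gronwall's inequality gives $\tr T\ge c\delta_1$ and $\det T\le C\vartheta$ for $|\tau|\le1$. As $\vartheta$ is small, it follows that
\[
\dot w+|w|\ge c\delta_1^2 .
\]
If $w(0)\ge0$, then $w(\tau)\ge c\delta_1^2(1-e^{-\tau})$ for $\tau\ge0$, so $\cE$ gains at least $c\delta_1^2$ at $\tau=1$. If $w(0)\le0$, the same gain occurs at $\tau=-1$.

In both cases there is a deterministic value of $\tau$ such that, with probability bounded below, the solution with parameter $p(\tau)$ has $|q(y,s)|^2\ge\cE_*+c\vartheta^2$. By \eqref{TV}, the same is true with parameter $p$. This contradicts the definition of $\cE_*$.
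\end{proof}

Taking $\chi=0$ and letting $\delta\to0$ slowly, Proposition \ref{return}, \eqref{CM} and \eqref{maxprinciple} prove Theorem \ref{det}(ii).

\subsection{Proof of Theorem \ref{main}}

Only the lower bound remains. The law of $u_0$ is invariant under complex conjugation, which reverses time, so we may assume that $t\ge t_0$. Fix $\delta<1/2$ and use \eqref{scaling} with $h=(1+2\delta)z_0\eps^{-1/2}$.

Let $\mathcal U=\{\chi:\|\chi\|_{C^3}\le L^{-2\mathsf n}\}$. For small $\eps$, the event $u_0/h\in\mathcal U$ occurs if $|\eta_j|\le cL^{-2\mathsf n}e^{b|j|/2}$ for all $j\in\Z$. By independence,
\[
\P(u_0/h\in\mathcal U)\ge\exp(-C\log^2L).
\]
By Proposition \ref{return} and Fubini's theorem, there are a parameter $p$ and a measurable set $\mathcal U'\subset\mathcal U$ such that
\[
\P(u_0/h\in\mathcal U')\ge c_\delta\exp(-C\log^2L),
\]
and such that every datum $h(\varphi_p+\chi)$ with $\chi\in\mathcal U'$ gives $\sup_x|u(t,x)|>(1-\delta)h>z_0\eps^{-1/2}$.

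For any $m>1$, the Cameron--Martin formula and H\"older's inequality give
\[
\P(u_0/h\in\varphi_p+\mathcal U')\ge\P(u_0/h\in\mathcal U')^m\exp\Big(-\frac m{m-1}\,h^2\|\varphi_p\|_\cH^2\Big).
\]
Since $\log L\lesssim\log(1/\eps)$, it follows from \eqref{CM} that
\[
\liminf_{\eps\to0^+}\ \inf_{t\ge t_0}\ \eps\log\P\Big(\sup_x|u(t,x)|>z_0\eps^{-1/2}\Big)\ge-\frac m{m-1}\,\frac{(1+2\delta)^2z_0^2}{\sum_kc_k^2}.
\]
We conclude by letting $m\to\infty$ and $\delta\to0$. \qed

\section{Most likely initial data and the critical case}\label{s6}

\subsection{Proof of Theorem \ref{MLE}}

Take $C_0$ large in \eqref{Fdelta}. By the equality case of the Cauchy--Schwarz inequality, the minimizers of $\|\cdot\|_\cH^2$ on $\mathcal F_0$ are exactly the elements of $\mathcal O$. Since balls of $\cH$ are compact in $C^2$, there is $\delta'>0$ such that
\[
\inf\big\{\|\varphi\|_\cH^2:\ \varphi\in\mathcal F_{\delta'},\ \dist_{C^2}(\varphi,\mathcal O)\ge\delta\big\}>\frac1{\sum_kc_k^2}.
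\]
For small $\eps$, a rogue wave at any time forces $u_0/h\in\mathcal F_{\delta'}$. We apply \eqref{schilder} to the closed set above, and divide by the lower bound from Theorem \ref{main}. \qed

\subsection{Proof of Proposition \ref{crit}}

For $\alpha=1$, the function $\tilde u=\eps^{1/2}u$ solves $i\partial_t\tilde u+\partial_x^2\tilde u=|\tilde u|^2\tilde u$ with data $\eps^{1/2}u_0$. The set of data for which $\|\tilde u(t)\|_\infty\ge z_0$ is closed in $C^2$.

Suppose that the claim fails for $(t,z_0)$. By \eqref{schilder} and compactness, this set contains a datum $z_0e^{-it\partial_x^2}\varphi$ with $\|\varphi\|_\cH\le\|\varphi_*\|_\cH$. In particular $|\varphi(0)|\le1$. After a translation and a phase rotation, $\tilde u(t,0)\ge z_0$. Duhamel's formula in $H^1$ gives
\[
\tilde u(t,0)=z_0\varphi(0)+z_0^3\,\mathcal N_t(\varphi)+O(z_0^5),
\]
where
\[
\mathcal N_t(\varphi)=-i\int_0^te^{i\tau\partial_x^2}\big(|e^{-i\tau\partial_x^2}\varphi|^2e^{-i\tau\partial_x^2}\varphi\big)(0)\,d\tau .
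\]
If this happens along a sequence $z_0\to0$, then $\varphi(0)\to1$. Hence $\varphi\to\varphi_*$ in $\cH$, and $\Re\mathcal N_t(\varphi_*)\ge0$. However, a Taylor expansion in $\tau$ gives
\[
\Re\mathcal N_t(\varphi_*)=\frac{t^2}2\big((\varphi_*^3)''-\varphi_*^2\varphi_*''\big)(0)+O(t^3)=t^2\varphi_*''(0)+O(t^3),
\]
which is negative for small $t>0$. \qed

\begin{thebibliography}{99}
\bibitem{BBEIM} E. Belokolos, A. Bobenko, V. Enol'skii, A. Its and V. Matveev, \emph{Algebro-geometric approach to nonlinear integrable equations}, Springer, 1994.
\bibitem{BG} R. Berforini D'Aquino and R. Grande, \emph{Almost global large deviations principle for the KdV equation}, arXiv:2605.00484.
\bibitem{BGMS} M. Berti, R. Grande, A. Maspero and G. Staffilani, \emph{Rogue waves and large deviations for 2D pure gravity deep water waves}, preprint, 2025.
\bibitem{BT} M. Bertola and A. Tovbis, \emph{Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation}, arXiv:1601.00875.
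\bibitem{DIKZ} P. Deift, A. Its, A. Kapaev and X. Zhou, \emph{On the algebro-geometric integration of the Schlesinger equations}, Comm. Math. Phys. \textbf{203} (1999).
\bibitem{DGOV} G. Dematteis, T. Grafke, M. Onorato and E. Vanden-Eijnden, \emph{Experimental evidence of hydrodynamic instantons: the universal route to rogue waves}, Phys. Rev. X \textbf{9} (2019).
\bibitem{DGV} G. Dematteis, T. Grafke and E. Vanden-Eijnden, \emph{Rogue waves and large deviations in deep sea}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018).
\bibitem{DS} J.-D. Deuschel and D. Stroock, \emph{Large deviations}, Academic Press, 1989.
\bibitem{El} G. El, \emph{The thermodynamic limit of the Whitham equations}, Phys. Lett. A \textbf{311} (2003).
\bibitem{FY} C. Fan and F. Ye, \emph{On a large deviation principle for 1d cubic NLS with optimal decaying data}, arXiv:2512.09599.
\bibitem{FLLZ} J. Fillman, L. Li, M. Luki\'c and Q. Zhou, \emph{Almost periodic solutions of the cubic defocusing nonlinear Schr\"odinger equation}, arXiv:2508.01132.
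\bibitem{GGKS} M. A. Garrido, R. Grande, K. M. Kurianski and G. Staffilani, \emph{Large deviations principle for the cubic NLS equation}, Comm. Pure Appl. Math. \textbf{76} (2023); arXiv:2110.15748.
\bibitem{GH} F. Gesztesy and H. Holden, \emph{Soliton equations and their algebro-geometric solutions, Vol. I}, Cambridge University Press, 2003.
\bibitem{Gr} R. Grande, \emph{Resonant large deviations principle for the beating NLS equation}, arXiv:2408.05791.
\bibitem{GKsym} B. Gr\'ebert and T. Kappeler, \emph{Symmetries of the nonlinear Schr\"odinger equation}, Bull. Soc. Math. France \textbf{130} (2002), 603--618.
\bibitem{GK} B. Gr\'ebert and T. Kappeler, \emph{The defocusing NLS equation and its normal form}, European Mathematical Society, 2014.
\bibitem{JLM} S. Jin, C. D. Levermore and D. W. McLaughlin, \emph{The semiclassical limit of the defocusing NLS hierarchy}, Comm. Pure Appl. Math. \textbf{52} (1999).
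\bibitem{Kac} I. S. Kac, \emph{On the multiplicity of the spectrum of a second-order differential operator}, Soviet Math. Dokl. \textbf{3} (1962).
\bibitem{KK} A. Kitaev and D. Korotkin, \emph{On solutions of the Schlesinger equations in terms of $\Theta$-functions}, Int. Math. Res. Not. (1998).
\bibitem{Ko} S. Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984.
\bibitem{Lev} C. D. Levermore, \emph{The hyperbolic nature of the zero dispersion KdV limit}, Comm. Partial Differential Equations \textbf{13} (1988).
\bibitem{Lew} H. Lewy, \emph{On the reflection laws of second order differential equations in two independent variables}, Bull. Amer. Math. Soc. \textbf{65} (1959).
\bibitem{LW} R. Liang and Y. Wang, \emph{Large deviations principle for the cubic NLS equation with slowly decaying data}, arXiv:2512.07773.
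\bibitem{RWOS} S. Randoux, P. Walczak, M. Onorato and P. Suret, \emph{Nonlinear random optical waves: integrable turbulence, rogue waves and intermittency}, arXiv:1509.06556.
\bibitem{SY} M. Sodin and P. Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. \textbf{7} (1997).
\bibitem{XL} F. Xu and Y. Li, \emph{Persistence and breakdown of the initial Gaussian rate function for 1D quasi-periodic cubic NLS}, arXiv:2611.29251.
\end{thebibliography}

\end{document}
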